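\documentclass{amsart}

\usepackage{amssymb}

\renewcommand\ge\geqslant
\renewcommand\le\leqslant

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remarkaftertheorem}{Remark}[theorem]

\numberwithin{equation}{section}

\newcommand{\Hl}{\mathop{\mathit{Hl}}\nolimits}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Gasym}{G_{\mathrm{asym}}}

\begin{document}

\title{The Automorphisms of Fuchsian Equations as Relabelings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 33E30; 34M15, 33C05, 20F55.}

\begin{abstract}
A short proof is given of Maier's theorem that the automorphism group of
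the normalized second-order Fuchsian equation with $n\ge3$ singular points
is the Coxeter group~$\mathcal{D}_n$.  Once its $2n$ exponents have been
labeled, a Fuchsian equation has exactly one normal form.  Signed
permutations of the labels therefore act on normal forms, and this action
yields the automorphisms.  No relation between particular transformations
has to be verified, and the accessory parameters are covered without being
computed.  The $192$ local solutions of the Heun equation are then obtained
from a single formula, which is proved by hand.
\end{abstract}

\maketitle

\section{Introduction}

A second-order Fuchsian equation on the Riemann sphere
$\mathbb{P}^1(\mathbb{C})$ is customarily normalized by moving three of its
singular points to $0,1,\infty$, and shifting one exponent at each finite
singular point to zero~\cite{Poole}.  With $n=3$ singular points the result
is the Gauss hypergeometric equation
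\begin{equation}
\label{eq:gauss}
D_x^2\,u+\left[\frac{\gamma}{x}+\frac{\alpha+\beta-\gamma+1}{x-1}\right]D_xu
+\frac{\alpha\beta}{x(x-1)}\,u=0,
\end{equation}
and with $n=4$ it is the Heun equation~\cite{Heun,Ronveaux}
\begin{equation}
\label{eq:heun}
D_x^2\,u+\left[\frac{\gamma}{x}+\frac{\delta}{x-1}+\frac{\epsilon}{x-a}\right]D_xu
+\frac{\alpha\beta x-q}{x(x-1)(x-a)}\,u=0,
\end{equation}
in which $\gamma+\delta+\epsilon=\alpha+\beta+1$, and $q$ is an accessory
parameter.  The normalization can be carried out in many ways, and each way
supplies a local solution.  This is the source of Kummer's $24$ solutions
of~\eqref{eq:gauss}, and of the $192$ solutions of~\eqref{eq:heun}, which
Maier~\cite{Maier07} tabulated by computer algebra.  His table is organized
by the main theorem of that paper~\cite[Theorem~4.3]{Maier07}: for every
$n\ge3$, the automorphism group of the normalized equation is the group
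$\cD_n$ of even-signed permutations of $n$ objects.  For $n=3$ the group
had been identified by Dwork~\cite{Dwork}.

Maier has given two proofs.  Each assembles the group from a subgroup of
M\"obius transformations and a subgroup of index transformations, and must
determine how the first conjugates the second.  In~\cite{Maier07} this
leads to several subcases when the point $\infty$ is moved.  One of them is
worked out, and the accompanying computation of accessory parameters is
omitted.  The later proof~\cite[Theorem~3.1]{Maier08} is the simplest we
know of, and the closest to ours.  It observes that the one subgroup
permutes the columns of the Riemann P-symbol while the other acts within
columns, so that they generate the group $\cB_n$ of all signed permutations
if $\alpha\leftrightarrow\beta$ is admitted.  As is noted there, the
argument strictly concerns P-symbols.  When $n\ge4$ a P-symbol does not
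determine its equation, so the relations obtained must still be shown to
hold for the accessory parameters.  There are also related treatments in
the language of bundles and local systems, by Oblezin~\cite{Oblezin} and by
Chiang, Ching and Tsang~\cite[\S\,3.1]{CCT20}.  The latter authors have
handled the case $n=4$ by passing to a torus~\cite{CCT18}.

In this paper the group is not assembled from subgroups.  We keep Maier's
picture of a signed permutation as a rearrangement of exponents, but let it
change only their \emph{labels}, leaving the differential equation
untouched.  That is trivially a group action.  It passes to normalized
equations because a labeled equation has \emph{exactly one} normal form
(Proposition~\ref{prop:unique}), and Maier's theorem follows at once
(Theorem~\ref{thm:main}).  This one uniqueness statement replaces the
construction of the two subgroups, the analysis of conjugation, and the
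verification for accessory parameters.  The device is borrowed from the
standard action of $S_n$ on configurations of $n$ points modulo M\"obius
transformations (cf.~\cite[\S\,3]{Maier07}), which also underlies the
permutation symmetries of Garnier systems~\cite{IKSY}.  Our contribution is
to apply it to the points, the exponents and the equation together.

The remainder of the paper draws consequences.  We confirm that there are
no further automorphisms, recover the partition of the $2^{n-1}n!$ local
solutions into $2n$ sets, and give one formula for all $192$ solutions of
the Heun equation, accessory parameters included
(Theorem~\ref{thm:heun}).  Integral transformations, and changes of
variable of degree greater than one, are outside our scope.

\section{Basic Facts}
\label{sec:basic}

Throughout, $n\ge3$, and differential equations are linear, homogeneous,
monic and of second order.  Exponents are computed in the local coordinate
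$x-z$ at a finite point~$z$, and in $1/x$ at~$\infty$.  At an ordinary
point they are $0,1$.

A \emph{power product} is a finite product $S=\prod_j(x-z_j)^{s_j}$, with
distinct $z_j\in\mathbb{C}$ and arbitrary $s_j\in\mathbb{C}$.  It is taken
up to a nonzero constant factor, so branches are immaterial.  Its order
$\ord_zS$ is the residue of $dS/S$ at~$z$, which is $s_j$ at~$z_j$,
$-\sum_js_j$ at~$\infty$, and zero elsewhere.  If $P$ is a M\"obius
transformation, then $S\circ P$ is again a power product, and
$\ord_z(S\circ P)=\ord_{Pz}S$.  Hence the joint M\"obius--index
transformations, or \emph{substitutions},
\begin{equation}
\label{eq:subst}
y=Px,\qquad v(y)=S(x)\,u(x),
\end{equation}
are closed under composition and inversion, and orders add under
composition.  Only three textbook facts will be needed (see,
e.g.,~\cite{Poole}).

\begin{enumerate}
\item[(A)] Exactly one M\"obius transformation takes a given ordered triple
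of distinct points to $0,1,\infty$.

\item[(B)] The substitution \eqref{eq:subst} turns a Fuchsian equation
for~$u$ into a Fuchsian equation for~$v$.  The new exponents at~$Pz$ are
the old ones at~$z$, each increased by $\ord_zS$.  If $z$ is ordinary, then
$Pz$ is ordinary if and only if $\ord_zS=0$.

\item[(C)] Let $x_1,\dots,x_{n-1}\in\mathbb{C}$ be distinct.  The Fuchsian
equations that have a zero exponent at each~$x_i$, and no other finite
singular points, are those of the form
\begin{equation}
\label{eq:reduced}
D_x^2\,u+\left[\sum_{i=1}^{n-1}\frac{1-\theta_i}{x-x_i}\right]D_xu
+\frac{\alpha\beta\,x^{n-3}+Q(x)}{\prod_{i=1}^{n-1}(x-x_i)}\,u=0,
\end{equation}
where $\alpha+\beta+\theta_1+\dots+\theta_{n-1}=n-2$ and $Q$ is a
polynomial of degree less than $n-3$.  The exponents are $0,\theta_i$
at~$x_i$, and $\alpha,\beta$ at~$\infty$.
\end{enumerate}

With $x_1=0$, $x_2=1$ and $x_n=\infty$, equation \eqref{eq:reduced} is the
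\emph{asymmetrically reduced} equation of~\cite{Maier07}.  Its parameter
space, in which the pair $(\alpha,\beta)$ is ordered, will be
denoted~$\cM_n$.  As coordinates on $\cM_n$ one may take the points
$x_3,\dots,x_{n-1}$, the exponent differences $\theta_1,\dots,\theta_{n-1}$
and $\theta_n=\beta-\alpha$, and the $n-3$ accessory parameters, i.e., the
coefficients of~$Q$.  Thus $\cM_n$ is a connected open subset
of~$\mathbb{C}^{3n-6}$.

The integers $\pm1,\dots,\pm n$ will be called \emph{labels}.  The group
$\cB_n$ consists of the permutations $g$ of the labels for which
$g(-k)=-g(k)$.  It is generated by the subgroup $S_n$ that preserves signs,
and the sign changes $\tau_i\colon i\leftrightarrow-i$.  The elements with
an even number of negative values among $g(1),\dots,g(n)$ form the subgroup
$\cD_n\cong(\mathbb{Z}_2)^{n-1}\rtimes S_n$, of index~$2$.  It is generated
by $S_n$ and the involutions $\tau_i\tau_n$, $1\le i<n$.  These are the
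usual realizations of the Coxeter groups of types $B$ and~$D$~\cite{GB}.

\section{Labeled Equations}
\label{sec:labeled}

\begin{definition}
A \emph{labeled equation} $\cE$ is a Fuchsian equation, together with a
point $x_k=x_{-k}\in\mathbb{P}^1(\mathbb{C})$ and a number $e_k$ for each
label~$k$, such that $x_1,\dots,x_n$ are distinct and include all singular
points, and $e_k,e_{-k}$ are the two exponents at~$x_k$.
\begin{enumerate}
\item $\cE$ is \emph{reduced} if $(x_1,x_2,x_n)=(0,1,\infty)$ and
$e_1=\dots=e_{n-1}=0$.
\item $\cE$ is \emph{equivalent} to $\cE'$, written $\cE\sim\cE'$, if some
substitution $(P,S)$ carries the first differential equation to the second,
with
\begin{equation}
\label{eq:equiv}
x_k'=Px_k,\qquad e_k'=e_k+\ord_{x_k}S\qquad\text{for every label }k.
\end{equation}
\end{enumerate}
\end{definition}

Since substitutions can be composed and inverted, $\sim$ is an equivalence
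relation.  By~(C), the reduced labeled equations are precisely the points
of~$\cM_n$, with $(e_n,e_{-n})=(\alpha,\beta)$.  Nothing is assumed about
the exponents: they may coincide or differ by integers, and a labeled point
may happen to be ordinary.

\begin{proposition}
\label{prop:unique}
Every labeled equation is equivalent to exactly one reduced labeled
equation, by exactly one substitution.
\end{proposition}

\begin{proof}
The transformation $P$ must take $x_1,x_2,x_n$ to $0,1,\infty$, which
determines it, by~(A).  The factor $S$ must have order $-e_i$ at $x_i$ for
$1\le i<n$, and by~(B), order zero at every unlabeled point.  So in terms
of $y=Px$,
\begin{equation}
\label{eq:S}
S=\prod_{i=1}^{n-1}(y-Px_i)^{-e_i}.
\end{equation}
By (B) again, this substitution does produce a reduced labeled equation.
\end{proof}

\begin{example}
Label the Gauss equation \eqref{eq:gauss} by taking
$(x_1,x_2,x_3)=(0,\infty,1)$ and $(e_1,e_2,e_3)=(0,\alpha,0)$.  Then
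$y=x/(x-1)$ and $S=(y-1)^{-\alpha}$.  The reduced equation has the ordered
exponents $(0,1-\gamma)$, $(0,\beta-\alpha)$, $(\alpha,\gamma-\beta)$ at
$y=0,1,\infty$.  This is Pfaff's transformation.
\end{example}

\section{Key Results}
\label{sec:key}

The automorphism group of~\cite{Maier07} consists of the parameter changes
that substitutions induce on~\eqref{eq:reduced}, the bare interchange
$\alpha\leftrightarrow\beta$ being excluded.  A transformed equation does
not say which of its exponents at infinity comes first, so a convention is
required.  The following definition uses Maier's (see~(2.4) and the proof
of Theorem~4.3 in~\cite{Maier07}).  Proposition~\ref{prop:all} will confirm
that it leaves nothing out.

\begin{definition}
\label{def:G}
$\Gasym(n)$ is the set of all compositions of the following maps
$\cM_n\to\cM_n$.
\begin{enumerate}
\item The \emph{M\"obius automorphisms} $M_\sigma$, $\sigma\in S_n$.
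Renumber each point $x_i$ as the $\sigma(i)$th.  Substitute $y=Px$, where
$P$ takes the points now numbered $1,2,n$ to $0,1,\infty$, and if
$P\infty\ne\infty$, multiply the unknown by $(y-P\infty)^{-\alpha}$.  Each
pair of exponents keeps its order.
\item The \emph{index automorphisms} $H_i$, $1\le i<n$.  Multiply the
unknown by $(x-x_i)^{-\theta_i}$, and list the new exponents at infinity as
$(\beta+\theta_i,\alpha+\theta_i)$.
\end{enumerate}
\end{definition}

\begin{theorem}[Maier]
\label{thm:main}
For every $n\ge3$, $\Gasym(n)$ is a group isomorphic to~$\cD_n$.
\end{theorem}

\begin{remarkaftertheorem}
The isomorphism matches $M_\sigma$ with $\sigma$, and $H_i$ with
$\tau_i\tau_n$.  So in $(\mathbb{Z}_2)^{n-1}\rtimes S_n$ the index
automorphisms generate the first factor and the M\"obius automorphisms form
the second, as in~\cite{Maier07}.
\end{remarkaftertheorem}

\begin{proof}
For $g\in\cB_n$ and a labeled equation $\cE$, let $g\cE$ be the same
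differential equation, with the pair $(x_k,e_k)$ now bearing the
label~$g(k)$.  This is an action of~$\cB_n$.  It respects equivalence,
because it merely permutes the conditions~\eqref{eq:equiv}.  So $\cB_n$
acts on the set of equivalence classes, which by
Proposition~\ref{prop:unique} is~$\cM_n$.  Explicitly, $g$ acts on $\cM_n$
by
\[
T_g\,\cE=\text{the reduced labeled equation equivalent to }g\cE.
\]

The differences $\theta_k=e_{-k}-e_k$ are unchanged by equivalence, so
$\theta_{g(k)}(T_g\cE)=\theta_k(\cE)$.  The $2n$ functions
$\theta_{\pm i}=\pm\theta_i$ on $\cM_n$ are distinct.  Hence $T_g$
determines~$g$, i.e., the action is faithful.

Finally, let $\cE\in\cM_n$.  In $\sigma\cE$ the label $\sigma(n)$ bears the
exponent $\alpha$ and all other positive labels bear zero, so the
substitution of Proposition~\ref{prop:unique} is the one that
defines~$M_\sigma$.  In $\tau_i\tau_n\cE$ the ordered exponents at $x_i$
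and $\infty$ are $(\theta_i,0)$ and $(\beta,\alpha)$, so it is the one that
defines~$H_i$, and it gives the prescribed order at infinity.  Thus
$T_\sigma=M_\sigma$ and $T_{\tau_i\tau_n}=H_i$.  Since the products of the
elements $\sigma$ and $\tau_i\tau_n$ make up~$\cD_n$, the injective
homomorphism $g\mapsto T_g$ maps $\cD_n$ onto~$\Gasym(n)$.
\end{proof}

The identity $T_gT_h=T_{gh}$ just obtained is an identity between
differential equations, valid on all of~$\cM_n$.  In particular it holds
for the accessory parameters.  Each $T_g$ is holomorphic, since the
transformation $P$ and the form $dS/S$ in Proposition~\ref{prop:unique}
depend holomorphically on the parameters.  The map $T_{\tau_n}$ is the
interchange $\alpha\leftrightarrow\beta$.

\begin{proposition}
\label{prop:all}
Let $\phi\colon\cM_n\to\cM_n$ be holomorphic, and suppose that for
each~$\cE$, some substitution carries the differential equation of $\cE$ to
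that of~$\phi(\cE)$.  Then $\phi=T_g$ for a unique $g\in\cB_n$.  Hence
exactly one of $\phi$ and $T_{\tau_n}\phi$ belongs to $\Gasym(n)$.
\end{proposition}

\begin{proof}
Suppose no $\theta_i(\cE)$ equals $\pm1$.  By~(B) the $n$ points $Px_i$ are
then singular, so they are the labeled points of~$\phi(\cE)$.  Carrying the
labels of $\phi(\cE)$ back along the substitution gives a relabeling
$g\cE\sim\phi(\cE)$, whence $\phi(\cE)=T_g\cE$.  The finitely many closed
sets $\{\phi=T_g\}$ therefore cover a nonempty open set, and one of them
has an interior point.  By the identity theorem it is all of~$\cM_n$.
Uniqueness is the faithfulness proved above, and exactly one of
$g,\tau_ng$ lies in~$\cD_n$.
\end{proof}

Local solutions can now be read off.  If $\cE\in\cM_n$ and $\theta_1$ is
not a positive integer, the method of Frobenius gives a unique solution
$F(\cE;x)$ that is analytic at $x=0$ and equals $1$ there.  For
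$g\in\cB_n$ write $k_i=g^{-1}(i)$, and let primes denote the parameters
of~$T_g\cE$.  Proposition~\ref{prop:unique}, applied to $g\cE$, shows that
$P$ takes $x_{k_1},x_{k_2},x_{k_n}$ to $0,1,\infty$, and that
\begin{equation}
\label{eq:params}
x_i'=Px_{k_i},\qquad \theta_i'=\theta_{k_i},\qquad
\alpha'=e_{k_1}+\dots+e_{k_n},\qquad \beta'=\alpha'+\theta_{k_n}.
\end{equation}
Undoing the substitution turns $F(T_g\cE;y)$ into a solution of~$\cE$,
namely
\begin{equation}
\label{eq:ug}
u_g(x)=\left[\prod_{i=1}^{n-1}(y-x_i')^{e_{k_i}}\right]F(T_g\cE;y),
\qquad y=Px.
\end{equation}
It is defined, up to a constant factor, whenever $\theta_{k_1}$ is not a
positive integer.  The next statement
recovers~\cite[4.5--4.7]{Maier07}.

\begin{theorem}
\label{thm:solutions}
The $2^{n-1}n!$ expressions $u_g$, $g\in\cD_n$, are formally distinct.  For
each of the $2n$ labels~$k$, exactly $2^{n-2}(n-1)!$ of them have $k_1=k$,
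and these all represent the Frobenius solution at $x_k$ with
exponent~$e_k$.  The $2n$ sets are indexed by the cosets of the stabilizer
of the label~$1$, which is isomorphic to~$\cD_{n-1}$.  The stabilizer
itself gives the transformations of~$F$, and they compose according to its
group law.
\end{theorem}

\begin{proof}
The expression $u_g$ displays $\theta_{k_1},\dots,\theta_{k_{n-1}}$.  These
determine $k_1,\dots,k_{n-1}$, and hence the even-signed~$g$.  Near
$x_{k_1}$ the variable $y$ is a local coordinate, and $u_g$ is
$y^{e_{k_1}}$ times a nonvanishing analytic function, so it is the stated
Frobenius solution.  The group $\cD_n$ is transitive on the labels, and the
stabilizer of~$1$ is the group of even-signed permutations of
$\pm2,\dots,\pm n$; this gives the count.  For $g$ in the stabilizer,
$u_g$ equals $F(\cE;x)$ once it is normalized at $x=0$.  Lastly, the
substitution that reduces $h\cE$, followed by the one that reduces
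$gT_h\cE$, reduces $gh\cE$.  By uniqueness it is the substitution belonging
to~$gh$.
\end{proof}

\section{The Hypergeometric and Heun Cases}

When $n=3$ there is no accessory parameter, and \eqref{eq:params}
and~\eqref{eq:ug} already give Kummer's $24$ solutions:
\[
u_g=y^{e_{k_1}}(y-1)^{e_{k_2}}\,
{}_2F_1(\alpha',\beta';1-\theta_{k_1};y),\qquad g\in\cD_3.
\]

When $n=4$, $F$ is the local Heun function
$\Hl(a,q;\alpha,\beta,\gamma,\delta;x)$, and \eqref{eq:heun} is labeled as
follows.
\[
\begin{array}{c|cccccccc}
k   & 1 & -1       & 2 & -2       & 3 & -3         & 4      & -4\\ \hline
x_k & 0 & 0        & 1 & 1        & a & a          & \infty & \infty\\
e_k & 0 & 1-\gamma & 0 & 1-\delta & 0 & 1-\epsilon & \alpha & \beta
\end{array}
\]
The $192$ elements of $\cD_4$ correspond to the sequences
$(k_1,k_2,k_3,k_4)$ of labels with distinct absolute values and an even
number of minus signs.  The only quantity not supplied by
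\eqref{eq:params} is~$q'$.  To express it, put $m=(1+a)/3$ and
\begin{equation}
\label{eq:Phi}
\Phi=m\alpha\beta+\frac14\sum_{i=1}^3(x_i-m)\,w_i^2,
\end{equation}
where $w_1=\alpha+\beta-\gamma$, $w_2=\alpha+\beta-\delta$ and
$w_3=\alpha+\beta-\epsilon$.

\begin{theorem}
\label{thm:heun}
The $192$ local solutions of the Heun equation are
\[
u_g=y^{e_{k_1}}(y-1)^{e_{k_2}}(y-a')^{e_{k_3}}\,
\Hl\bigl(a',\,\Phi'+\kappa(q-\Phi);\,\alpha',\beta',\gamma',\delta';\,y\bigr),
\qquad g\in\cD_4.
\]
Here $y=Px$ takes $x_{k_1},x_{k_2},x_{k_4}$ to $0,1,\infty$, and
$a'=Px_{k_3}$.  The exponent parameters are
\[
\alpha'=\sum_{i=1}^4e_{k_i},\qquad \beta'=\alpha'+\theta_{k_4},\qquad
(\gamma',\delta',\epsilon')=(1-\theta_{k_1},1-\theta_{k_2},1-\theta_{k_3}).
\]
The quantity $\Phi'$ is \eqref{eq:Phi} formed from the primed parameters,
and $\kappa$ is determined by~$a'$, regarded as a rational function
of~$a$, through
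\begin{equation}
\label{eq:kappa}
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|cccccc}
a'     & a & 1-a & \frac1a & \frac{a-1}{a} & \frac1{1-a} & \frac{a}{a-1}\\ \hline
\kappa & 1 & -1  & \frac1a & -\frac1a      & \frac1{a-1} & \frac1{1-a}
\end{array}
\end{equation}
\end{theorem}

\begin{proof}
Let $\lambda=q-\Phi$.  In view of \eqref{eq:params} and~\eqref{eq:ug}, it
suffices to show that every $T_g$, $g\in\cB_4$, acts on the pair
$(a,\lambda)$ by one of the six maps $(a,\lambda)\mapsto(a',\kappa\lambda)$
of~\eqref{eq:kappa}.

First let $g\in S_3$ permute the finite singular points.  Then $S=1$, and
$y=\kappa x+b$ is one of
\[
x,\qquad 1-x,\qquad \frac xa,\qquad \frac{a-x}{a},\qquad
\frac{x-1}{a-1},\qquad \frac{a-x}{a-1},
\]
whose values of $a'$ and slopes $\kappa$ are listed in~\eqref{eq:kappa}.
Substitution in \eqref{eq:heun} gives $q'=\kappa q+b\alpha\beta$.  Since
$m'=\kappa m+b$, and each $w_i$ travels with its point, also
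$\Phi'=\kappa\Phi+b\alpha\beta$.  So $\lambda'=\kappa\lambda$.  The six
maps thus come from an action of~$S_3$, and are closed under composition.

Now $\cB_4$ is generated by $S_3$, $\tau_4$ and the transposition $(2\,4)$,
and $\tau_4$ visibly fixes $a$ and~$\lambda$.  Because $T_gT_h=T_{gh}$,
only $g=(2\,4)$ remains.  For it, $a'=a/(a-1)$, and
Theorem~\ref{thm:solutions} gives
\[
\Hl(a,q;\alpha,\beta,\gamma,\delta;x)=(1-x)^{-\alpha}
\Hl\bigl(a',q';\alpha,\alpha-\delta+1,\gamma,\alpha-\beta+1;\tfrac{x}{x-1}\bigr).
\]
By \eqref{eq:heun}, the derivative of $\Hl$ at $0$ is $q/(a\gamma)$.
Comparing derivatives gives $(1-a)q'=q-a\alpha\gamma$, first for
nonintegral~$\gamma$ and then by continuity for all~$\gamma$.  Moreover
$(1-a)m'=m-a$, the three numbers $(1-a)(x_i'-m')$ are $a-m$, $1-m$, $-m$,
and $(w_1',w_2',w_3')=(2\alpha-w_3,\,w_2,\,2\alpha-w_1)$.  Therefore
\begin{align*}
(1-a)\Phi'-\Phi
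&=(m-a)\alpha\beta'-m\alpha\beta
  +(a-m)\alpha(\epsilon-\beta)-m\alpha(\gamma-\beta)\\
&=(m-a)\alpha(\beta'+\beta-\epsilon)-m\alpha\gamma=-a\alpha\gamma,
\end{align*}
since $\beta'+\beta-\epsilon=\gamma$.  Hence $(1-a)\lambda'=\lambda$, which
is the last column of~\eqref{eq:kappa}.
\end{proof}

\begin{example}
\label{ex:check}
Take $(k_1,k_2,k_3,k_4)=(1,4,-3,-2)$.  Then $y=x/(x-1)$, $a'=a/(a-1)$ and
$\kappa=1/(1-a)$, and the theorem expresses $\Hl$ as
\[
(1-x)^{\beta-\gamma-\delta}\bigl(1-\tfrac xa\bigr)^{1-\epsilon}
\Hl\bigl(a',q';\gamma-\beta+1,\gamma+\delta-\beta,\gamma,\alpha-\beta+1;y\bigr),
\]
with $(1-a)q'=q+\gamma\,[\,1-\epsilon-a(\gamma+\delta-\beta)\,]$.  This
agrees with the machine-generated expression indexed by
$[1_-\infty_+][a_-]$ in~\cite[\S\,5]{Maier07}.
\end{example}

By Theorem~\ref{thm:solutions}, the $24$ transformations of $\Hl$ form a
group~$\cD_3$, which acts on $\theta_2,\theta_3,\theta_4$ by even-signed
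permutations.  Its isomorphism with $S_4$ can be seen in the usual
tetrahedral way.  It permutes the four linear forms
$\pm\theta_2\pm\theta_3\pm\theta_4$ that have an even number of minus
signs.  It does so faithfully, because they span the linear forms in these
variables, and both groups have order~$24$.  Since
$\alpha=1-\frac12(\theta_1+\theta_2+\theta_3+\theta_4)$, the four objects
permuted may equally be taken to be
\[
\alpha,\qquad \beta-\delta+1,\qquad \beta-\epsilon+1,\qquad \gamma-\beta+1,
\]
which are the values of $\alpha'$ in the $24$ expressions for~$\Hl$.

\subsection*{Some notes on Theorem~\ref{thm:heun}}

The existence of an accessory parameter that transforms so simply is not
new.  Up to a constant factor, $q-\Phi$ is the eigenvalue parameter in the
Weierstrass version of Darboux's elliptic form of the Heun equation
(see~\cite[\S\,2]{Takemura}).  Chiang, Ching and Tsang~\cite{CCT18} showed
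that in the elliptic forms, the accessory parameters of the $192$ solutions
fall into at most six classes.  Earlier, Maier~\cite[\S\,3]{Maier08} had
used a different parameter, which transforms affinely under the six
M\"obius automorphisms that fix $x=0$, to derive transformations of $\Hl$
by hand.  Theorem~\ref{thm:heun} states the elliptic covariance in Heun's
own parameters, and proves it without elliptic functions.  The proof does
not rely on the table in~\cite{Maier07}, and we have not compared the two
entry by entry.

\subsection*{A final note}

The ordering convention in Definition~\ref{def:G} is nearly forced, but it
cannot be dispensed with.  By Proposition~\ref{prop:all}, to exclude
$\alpha\leftrightarrow\beta$ and still have a group is to choose a subgroup
of $\cB_n$ that contains exactly one member of each pair $\{g,\tau_ng\}$.
Such a subgroup is the kernel of a homomorphism
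$\chi\colon\cB_n\to\{\pm1\}$ with $\chi(\tau_n)=-1$.  The $\tau_i$ are
conjugate to one another, as are the transpositions in~$S_n$, so $\chi$ is
determined by its value at $(1\,2)$.  The value $+1$ says that the change
of variable $y=1-x$ leaves $\alpha,\beta$ in place, and it gives~$\cD_n$.
The value $-1$ gives the group of signed permutation matrices of
determinant~$1$.  For the Heun equation these two groups are not
isomorphic.  The elements of order~$8$ in $\cB_4$ are the $4$-cycles with
an odd number of minus signs, and they lie in the second group but not in
the first.

\end{document}
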